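\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\M{{\mathcal M}}
\def\fg{{\mathfrak g}}
\def\fs{{\mathfrak s}}
\def\fz{{\mathfrak z}}
\def\fc{{\mathfrak c}}
\def\one{{\mathbf 1}}
\def\e{\varepsilon}
\def\wh{\widehat}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[R\'enyi entropies and replica curves]{R\'enyi entropies determine a two-dimensional conformal field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum R\'enyi entropies of a two-dimensional conformal field theory are given by its partition function on the replica curves $y^n=\prod(z-a_i)/(z-b_i)$. We prove that a bosonic, modular invariant, unitary theory with discrete spectrum is determined up to isomorphism by these values, and that it suffices to let $n$ run over the powers of two. No assumption is made on the chiral algebra, on rationality, or on the size of the gap. For this class of theories, this answers the question of whether the R\'enyi entropies of spacelike regions distinguish different theories.
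\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Entanglement entropies}
A basic question about entanglement in quantum field theory is whether the entropies of the vacuum, as functions of the region, determine the theory. It is posed explicitly by Headrick, Lawrence and Roberts \cite{HLR}, and for the mutual information by Ag\'on, Bueno and Casini \cite{ABC}.

For a conformal theory in two dimensions the question is geometric. The $n$-th R\'enyi entropy of a union of intervals with endpoints $a_i,b_i$ is computed \cite{CC} by the partition function $Z$ on the \emph{replica curve}
\begin{equation}\label{replica}
 y^n=\prod_{i=1}^r\frac{z-a_i}{z-b_i},
\end{equation}
together with an anomaly factor that records the central charges. We take the endpoints to be arbitrary distinct complex numbers. By Wick rotation this corresponds to arbitrary mutually spacelike intervals.

Expansions for short intervals recover scaling dimensions and certain combinations of structure constants; see Headrick \cite{He}, Calabrese, Cardy and Tonni \cite{CCT}, and \cite{ABC2}. On the other hand there are remarkable coincidences. It is shown in \cite{HLR} that the Dirac fermion and the self-dual boson have the same equal-time entropies whenever $n=2$ or $r=2$. To our knowledge no general uniqueness theorem has been proved.

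\subsection*{The Schottky problem for special curves}
Friedan and Shenker \cite{FS} proposed that a theory is determined by $Z$ on the whole of the moduli spaces $\M_g$. For the theories attached to even unimodular lattices, where $Z$ is a theta series, this follows from the work of Codogni and Shepherd-Barron \cite{CSB}. Further chiral cases are treated in \cite{GV,CaCo}. McNamara and Wang \cite{MW} recently proved it for unitary theories without gravitational anomaly.

The curves (\ref{replica}) have genus $(n-1)(r-1)$ but only $2r-3$ moduli, and information can be lost on such small loci. Poor \cite{Po} showed that the theta series of $E_8\oplus E_8$ and $D_{16}^+$ agree on every hyperelliptic curve, that is, on every replica curve with $n=2$. Codogni \cite{Co} found many more such pairs.

\subsection*{Summary of results}
We prove that \emph{two theories with the same central charges, whose partition functions agree on the replica curves for $n=2,4,8,\dots$, have the same partition functions in every genus, and are isomorphic} (theorem \ref{main}). The class of theories is defined in section \ref{not}. Fermionic theories and the von Neumann entropy are not treated.

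The proof has three steps. In section \ref{twist} we degenerate replica curves to obtain operators that couple the chiral fields of weight one or two on different sheets. In section \ref{graphs} we let $n\to\infty$. The cumulants of these operators become sums over graphs, in which we can prescribe the two-edge cuts. Ladder graphs then allow us to separate the two fields in each operator. In section \ref{final} invariant theory identifies the fields of weight one and two of the two theories on all the relevant covers of degree four. We show that the identification can be made to respect the parity of the sheets. This gives all derivatives of $Z$ along the space of double covers of arbitrary curves, and hence $Z$ itself.

The short interval expansion is that of \cite{He,CCT}, and the fusion of two equal twist fields occurs in \cite{CCT2}. The idea that degenerations of a locus detect directions normal to it is in \cite{CSB}.

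\section{Notations}\label{not}

We work with the usual operator formulation of the axioms of Segal \cite{Se} and Friedan--Shenker, and list the properties that we use.

A \emph{theory} has a space of states $V=\bigoplus V_{h,\bar h}$, with $h,\bar h\ge0$, $h-\bar h\in\Z$ and $V_{0,0}=\C\one$. It is finite-dimensional below any bound on $h+\bar h$. Each $V_{h,\bar h}$ is the complexification of a Euclidean space, and $(\ ,\ )$ is the resulting bilinear form on $V$. There are two commuting real Virasoro actions, with $L_m^*=L_{-m}$ and $\bar L_m^*=\bar L_{-m}$, which define the grading and have central charges $c,\bar c$. We put $\omega=L_{-2}\one$ and $\bar\omega=\bar L_{-2}\one$.

For a smooth compact curve $X$, possibly disconnected, with distinct points $p_i$ and local coordinates at them, there are correlators
$$
 \langle u_1(p_1)\cdots u_r(p_r)\rangle_X\in\lambda_X^{c/2}\otimes\bar\lambda_X^{\bar c/2},
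$$
where $\lambda$ is the Hodge line. They are multilinear, symmetric, invariant under isomorphisms, multiplicative under disjoint union, and real analytic in the geometric data. Inserting $\one$ has no effect. The empty correlator is $Z(X)$, and $Z(\PP^1)=1$. The following axioms are required.

\smallskip
\noindent(C1) \emph{Chiral fields.} Changes of coordinate act through $L_m,\bar L_m$, $m\ge0$. The space $A=\bigoplus V_{h,0}$ is a unitary vertex operator algebra, acting unitarily on $V$. Correlators are meromorphic in the position of $a\in A$, with Laurent expansions given by the modes $a_{(m)}$. The same holds antiholomorphically for $\bar A=\bigoplus V_{0,\bar h}$.

\smallskip
\noindent(C2) \emph{Sewing.} We have $(u,v)=\langle u(\infty)v(0)\rangle_{\PP^1}$ in the coordinates $1/z,z$. Let $X_q$ be obtained from $X$ by the plumbings $z_iz_i'=q_i$, where $0<|q_i|<1$ and the closed unit coordinate discs are disjoint from each other and from the other insertions. Correlators on $X_q$ are obtained from those on $X$ by inserting $\sum_u q_i^h\bar q_i^{\bar h}u(p_i)u(p_i')$ for each $i$. Here $u$ runs over a real homogeneous orthonormal basis, and the series converges absolutely.

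\smallskip
\noindent(C3) \emph{Ward identity.} The derivatives $\partial_t,\partial_{\bar t}$ at $t=0$ along a Schiffer variation at $p$ are given by inserting $\omega(p),\bar\omega(p)$.

\smallskip
\noindent(C4) \emph{Reality.} Correlators of real vectors on conjugate curves are complex conjugate.

\smallskip
The identifications of lines implicit in (C2) and (C3) depend only on the curves and on $c,\bar c$, so we suppress them. An isomorphism of theories is a real graded isometry preserving the Virasoro actions and the correlators. Everything we say about $A$ applies equally to $\bar A$.

Schiffer variations span the tangent space to the moduli of curves with marked points and jets of coordinates. Consider a real analytic function on a connected such moduli space. If it vanishes at one point together with all its mixed derivatives along Schiffer variations at distinct points, then it vanishes identically, as one sees from the lowest order term of its Taylor series. We call this \emph{unique continuation}.

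When $Z(X)\ne0$, we denote by $\kappa$ the cumulants (connected parts) of the normalized correlators $\langle\cdots\rangle_X/Z(X)$. Recall \cite{LS} that the joint cumulant of several products of fields is a sum of products of cumulants of the fields. The sum is over those partitions of the fields that connect all the products.

\begin{lm}\label{pos}
Let $Y$ be a double cover of $\PP^1$ whose branch points lie on a circle. Then $Z(Y)\ne0$.
\end{lm}
\begin{proof}
The curve $Y$ is the double of a sphere with slits. By Koebe's theorem it is the double of a sphere with disjoint round discs removed. Thus it is plumbed from a sphere and its conjugate, with all $q_i>0$. By (C2) and (C4), $Z(Y)$ is the sum of the terms $\prod q_i^{h_i+\bar h_i}|\langle u_1\cdots u_r\rangle_{\PP^1}|^2$, the first of which is $1$.
\end{proof}

The next lemma is classical invariant theory \cite{We}.

\begin{lm}\label{inv}
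Let $E_\alpha,E'_\alpha$ be finite-dimensional Euclidean spaces. Let $\mu_i,\mu'_i$ be corresponding families of complex-valued multilinear forms on them, compatibly closed under conjugation. Suppose that no non-zero vector is annihilated by all the forms of its family. Suppose also that all complete contractions of finite tensor products of the $\mu_i$ equal those of the $\mu'_i$. Then there are isometries $E_\alpha\to E'_\alpha$ carrying every $\mu_i$ to $\mu'_i$.
\end{lm}
\begin{proof}
Make the dimensions equal by extending the forms by zero, and pass to real and imaginary parts. Complete contractions span the polynomial invariants of $\prod O(E_\alpha)$, and these separate the orbits of this compact group. So isometries exist for every finite subfamily, and by compactness for the whole family. The added summands are the common kernels of the forms. They therefore correspond to each other, and so are zero.
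\end{proof}

Finally we fix notation for the fields of low weight; see \cite{CKLW} for unitary subalgebras and their commutants. The real part $\fg$ of $A_1$ is a Lie algebra with invariant Euclidean form. So $\fg=\fz\oplus\fs$, with $\fz$ the center and $\fs$ semisimple. Any Lie algebra of currents has a Sugawara vector $\omega^S$, and $\omega^S$, $\omega-\omega^S$ are commuting Virasoro vectors with non-negative self-adjoint zero modes.

For the Sugawara vector of $\fg$, the kernel of $\omega^S_{(1)}$ is the commutant $C$ of $\fg$ in $A$. It has conformal vector $\omega^C=\omega-\omega^S$, and $C_1=0$. Let $\fc$ be the real part of $C_2$. On $\fg$ (with $h=1$) and on $\fc$ (with $h=2$) we write
$$
 a\circ b=R_ab=a_{(h-1)}b .
$$
On $\fc$ this product is commutative, each $R_a$ is symmetric, and $R_{\omega^C}=2$. Both $\fs$ and $\fc$ are orthogonal sums of their minimal ideals. We let $E$ be the direct sum of the algebras $\fg,\fc,\bar\fg,\bar\fc$.

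\section{The twist fields}\label{twist}

From now on $V$ and $V'$ have the same central charges, and $Z=Z'$ on all replica curves for which $n$ is a power of two. A prime denotes the corresponding object for $V'$. We say that a quantity \emph{agrees} if it is the same for both theories.

Let $n$ be a power of two. We call a $\Z/n$-cover of $\PP^1$, possibly disconnected, \emph{admissible} if its branch points are finite and come in pairs with local monodromies $(k,-k)$, where $k$ is a proper divisor of $n$ depending on the pair. The \emph{order} of the pair is $m=n/k$.

\begin{lm}\label{double}
The partition function agrees on all admissible covers.
\end{lm}
\begin{proof}
We use induction on the sum of $k-1$ over the pairs. When it is zero the cover is a replica curve or is trivial. Otherwise replace a pair of type $2k$ by two pairs of type $k$, and let their corresponding endpoints collide.

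By (C2), the partition function tends to that of the given cover, multiplied by those of the covers of the two bubbles. The components of the latter are isomorphic to $y^m=z(z-1)$, with $m=n/k$ even. This is the curve $(2z-1)^2=4y^m+1$, a replica curve of degree two with branch points on a circle. Its partition function agrees, and is non-zero by lemma \ref{pos}. So it can be cancelled.
\end{proof}

Let $X$ be admissible, with generating deck transformation $s$, and let $p\in X$ be an unramified point over $x\in\C$. We write $u_j(p)$ for $u$ inserted at $s^jp$ with the coordinate $z-x$. In this way every vector of $V^{\otimes n}$ can be inserted at $p$. For a cyclically invariant vector the result depends only on $x$.

Add to $X$ a pair of order $m$ at $x\pm\ell/2$. This amounts to plumbing $X$ with one copy of the rational curve
\begin{equation}\label{bubble}
 t^m=\frac{1+v/2}{1-v/2}
\end{equation}
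for each coset of the subgroup of order $m$. The plumbing is $(z-x)v=\ell$, at the points $t=e^{2\pi ij/m}$. By (C2) it inserts at $x$ a series $\sum\ell^h\bar\ell^{\bar h}\Psi^m_{h,\bar h}$, where $\Psi^m_{h,\bar h}\in (V^{\otimes n})_{h,\bar h}$ is dual to the correlator on these rational curves in the coordinate $v$. We put $\Psi^m_h=\Psi^m_{h,0}$ and $\Omega=\sum_j\omega_j$.

Consider the vertex subalgebra of $A^{\otimes n}\oplus A'^{\otimes n}$ generated by $(\Omega,\Omega')$ and all the $(\Psi^m_h,\Psi'^m_h)$. We call a vector $u$, defined in both theories, \emph{matched} if $(u,u')$ lies in this subalgebra.

\begin{lm}\label{matched}
On any admissible cover, the correlators of matched holomorphic and antiholomorphic vectors agree.
\end{lm}
\begin{proof}
For the $\Psi$'s, add several short pairs and compare coefficients in lemma \ref{double}. By (C3), insertions of $\Omega$ and $\bar\Omega$ are derivatives along Schiffer variations of the base, under which the cover stays admissible. All other matched vectors arise from these by taking linear combinations and Laurent coefficients.
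\end{proof}

If $e$ is a matched Virasoro vector, the projection of a matched vector to $\ker e_{(1)}$ is matched. Indeed, in each weight the projection is a polynomial in $e_{(1)}$, and one polynomial serves for both theories.

For $F=\fg$ or $\fc$, with orthonormal basis $\{a\}$ and weight $h$, put
$$
 Q^m(F)=\sum_{j\in\Z/n}\ \sum_{d=1}^{m-1}\left(\frac{\pi/m}{\sin(\pi d/m)}\right)^{2h}\sum_a a_j\,a_{j+dn/m}.
$$

\begin{prop}\label{Q}
The vectors $Q^m(\fg)$ and $Q^m(\fc)$ are matched.
\end{prop}
\begin{proof}
For $a,b\in F$, the connected two-point function at two of the marked points of (\ref{bubble}) is
\begin{equation}\label{twopt}
 \frac{(a,b)}{\bigl(2m\sin(\pi(j-l)/m)\bigr)^{2h}}.
\end{equation}
The one-point functions are dual to a vector $\exp(\sum_{i>0}r_iL_{-i})\one$, where the $r_i$ depend only on $m$. Thus $\Psi_2^m$ is a non-zero universal multiple of $Q^m(\fg)$ plus a universal multiple of $\Omega$. So $Q^m(\fg)$ is matched.

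Consider a simple ideal or the center of $\fg$. Use the currents $J=ia$, whose two-point function is $(x-y)^{-2}$, and denote summation over the basis by a dot. The Sugawara vector is $J\cdot J/(2+\eta)$, where $\eta>0$ for a simple ideal and $\eta=0$ for the center. On two sheets the diagonal currents have Sugawara vector $e=(J_0+J_1)\cdot(J_0+J_1)/(4+\eta)$. Write the sum of the Sugawara vectors of the two sheets as $e+e^\perp$. Then
\begin{equation}\label{idem}
 J_0\cdot J_1=e-(1+\eta/2)e^\perp .
\end{equation}
The vectors $e,e^\perp$, for all ideals and all pairs of sheets $\{j,j+n/2\}$, are orthogonal idempotents for the product $\frac12u_{(1)}v$. The coefficients in (\ref{idem}) are non-zero. Hence the sum $\sum_j\omega^S_j$ of these idempotents is a polynomial without constant term in $Q^2(\fg)$, the same for both theories. So it is matched.

It follows that $\sum_j\omega^C_j$ is matched, and so is the projection of $\Psi^m_4$ to $C^{\otimes n}$. Since $C_1=0$, this projection involves only one-point functions and (\ref{twopt}). It is therefore a non-zero universal multiple of $Q^m(\fc)$ plus a universal vector in the Virasoro algebra of $\sum_j\omega^C_j$.
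\end{proof}

For the center we can obtain more at once. For $\theta=k/n$ with $0<k<n/2$, and $J$ in the basis of $i\fz$, put
$$
 J^\pm_\theta=n^{-1/2}\sum_je^{\pm2\pi i\theta j}J_j,\qquad \omega_\theta=J^+_\theta\cdot J^-_\theta .
$$

\begin{prop}\label{center}
If $n\ge8$ and $4\nmid k$, all the vectors $\partial^\mu J^+_\theta\cdot\partial^\nu J^-_\theta$ are matched.
\end{prop}
\begin{proof}
The coefficient $-1$ occurs in (\ref{idem}) only for the center. Hence $\sum_{k\ \rm odd}\omega_\theta$ is a polynomial in $Q^2(\fg)$. A linear combination of $Q^4(\fg)$ and $Q^2(\fg)$ is the sum, over the cosets of the subgroup of order four, of
$$
 \tfrac12(J_j+J_{j+n/2})\cdot(J_{j+n/4}+J_{j+3n/4}).
$$
Formula (\ref{idem}) applies to this vector with $\eta$ halved, and shows that $\sum_{k\equiv2\ (4)}\omega_\theta$ is matched too.

Now take $m=n$ in (\ref{bubble}), and let $w=n\log t=v+v^3/12+\cdots$. Put $u=w-w'$. The two-point function of $J^+_\theta$ and $J^-_\theta$ is, up to exchanging them,
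\begin{equation}\label{bern}
 \sum_{l\ge1}(l-\theta)e^{-(l-\theta)u}\,dw\,dw'
 =\Bigl(\frac1{u^2}-\frac{B_2(\theta)}2-\frac{B_3(\theta)}3u+\cdots\Bigr)dw\,dw',
\end{equation}
where the $B_i$ are the Bernoulli polynomials. So the coefficient of $\omega_\theta$ in $\Psi^n_2$ is $\frac1{12}-\frac12B_2(\theta)=\frac12\theta(1-\theta)$. Applying the zero mode of $\sum_{4\nmid k}\omega_\theta$ to $\Psi_2^n$ shows that $\sum_{4\nmid k}\theta(1-\theta)\omega_\theta$ is matched. The coefficients are distinct and non-zero, so each of these $\omega_\theta$ is matched.

Project $\Psi^n_3$ to the kernel of $(\Omega-\omega_\theta)_{(1)}$. In this kernel, the sequence of $\fz$-charges of the sheets has only the Fourier modes $\pm\theta$. If it is non-zero, it cannot vanish on two consecutive sheets, and the weight is then at least $n/2\ge4$. So the projection has no charge, and lies in the Heisenberg algebra of the $J^\pm_\theta$. By (\ref{bern}), it is a universal combination of $\partial\omega_\theta$ and
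$$
 W=\partial J^+_\theta\cdot J^-_\theta-J^+_\theta\cdot\partial J^-_\theta .
$$
The coefficient of $W$ is a non-zero multiple of $B_3(\theta)=\theta(\theta-\frac12)(\theta-1)\ne0$. Thus $W$ is matched.

By Wick's theorem, $W_{(1)}$ acts on bilinears as the derivation $\partial^\mu J^\pm\mapsto\pm(2\mu+3)\partial^{\mu+1}J^\pm$. Modulo total derivatives, it sends $\partial^\mu J^+\cdot J^-$ to $(2\mu+6)\partial^{\mu+1}J^+\cdot J^-$. So $W_{(1)}$ and $\partial$ generate all the bilinears from $\omega_\theta$.
\end{proof}

\section{The graph expansion}\label{graphs}

In this section $X$ is an admissible $\Z/4$-cover with $Z(X)\neq0$. For a subspace $F\subset E$ we write $\wh F=F\otimes\R^4$ for the sum of its copies on the four sheets, with the sheetwise product. Let $\wh\fz_0\subset\wh\fz$ be the orthogonal complement of the $s$-invariant vectors. We fix a disc $D\subset X$ that maps isomorphically to a disc in $\C$, and insert all vectors at points of $D$.

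We first record the singularities of cumulants. Let $a,b,a_i$ all lie in $\wh\fg$ or all lie in $\wh\fc$. The vertex algebra they generate has no vectors of weight strictly between $0$ and $h$. The operator product expansion therefore gives the following.

\smallskip
\noindent(P1) The coefficient of $(x-y)^{-h}$ in $\kappa(a(x),b(y),\dots)$ is $\kappa((a\circ b)(y),\dots)$. The only pole of higher order is the term $(-1)^h(a,b)(x-y)^{-2h}$, present when there are no other entries.

\smallskip
\noindent(P2) Let $x_1,x_2,x_3$ approach each other at rate $\e$, and put $x_{ij}=x_i-x_j$. Then
$$
 \kappa(a_1(x_1),a_2(x_2),a_3(x_3))=\frac{(-1)^h(a_1\circ a_2,a_3)}{(x_{12}x_{13}x_{23})^h}+O(\e^{1-3h}).
$$
With further entries the cumulant is $O(\e^{-2h})$, since the vacuum term of the expansion drops out.

\smallskip
We consider two kinds of edges. A \emph{link} has type $\wh\fg$ or $\wh\fc$, and both its ends are placed at the same point of $D$. A \emph{chord} has type $\wh\fz_0$, and its ends are placed at two different points. The antiholomorphic types are allowed as well, and different edges use different points.

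Given a finite set of edges, a \emph{graph} $\Gamma$ is a partition of their ends into vertices. Put a cumulant at each vertex, and contract along each edge using the Euclidean form of its type. We denote the result by $I_\Gamma$; it is defined when no link is a loop. All sums below are over connected graphs.

Two edges form a \emph{bond} if removing both disconnects $\Gamma$, while removing either one does not. Every cycle through one of them then passes through the other.

\begin{lm}\label{bonds}
Let $S$ be a set of pairs of links such that every link belongs to at least one pair. The sum of $I_\Gamma$ over the graphs in which every pair of $S$ is a bond agrees.
\end{lm}
\begin{proof}
Give each link a label $u\in\{1,\dots,r\}$. Choose powers of two $m_1<\dots<m_r=n=4N$. The $\Z/n$-cover induced from $X$ is admissible, and consists of $N$ copies of $X$. Two sheets belong to the same copy exactly when they are congruent modulo $N$.

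On this cover insert $Q^{m_u}$, of the appropriate type, for each link with label $u$. For each chord insert the bilocal field
$$
 -\sum_{4\nmid k}\bigl(J^+_\theta(x)\cdot J^-_\theta(y)+J^-_\theta(x)\cdot J^+_\theta(y)\bigr),
$$
which is the sum over the $N$ copies of the contraction in $\wh\fz_0$. Its Laurent coefficients at $x=y$ are matched by proposition \ref{center}. (The coefficient of the pole is given by the central charges of the $\omega_\theta$.) By lemma \ref{matched} and proposition \ref{Q}, the joint cumulant of all these insertions agrees.

This joint cumulant is a sum over connected graphs, over displacements $0\ne d_e\in(-m_u/2,m_u/2]$ of the links, and over sheets. A term vanishes unless the sheets at each vertex are congruent modulo $N$. So for fixed $\Gamma$ and $d$, the sum over the sheets is $O(N)$, uniformly. The weight of $d_e$ is at most $(\pi/2d_e)^{2h_e}$, and tends to $d_e^{-2h_e}$. We divide by $N$, and let $m_1$ and all ratios $m_{u+1}/m_u$ tend to infinity. By dominated convergence we may do so term by term.

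Fix $d$, and let $d^u$ be equal to $d$ on the links with label $u$ and to zero on all other edges. For large ratios, the congruences are solvable if and only if each $d^u$ sums to zero around every cycle of $\Gamma$. In that case we can remove the displacements by shifting the sheets at each vertex, and the sum over sheets is $NI_\Gamma$. Hence
\begin{equation}\label{limit}
 \sum_\Gamma I_\Gamma\prod_u w_u(\Gamma)\quad\text{agrees,}\qquad
 w_u(\Gamma)=\sum_{d^u}\ \prod_{e\text{ labeled }u}(d^u_e)^{-2h_e}.
\end{equation}
Here $d^u$ runs over the integer coboundaries whose support is exactly the set of links with label $u$.

Suppose that exactly two links $e,e'$ have a given label. Their weight is $2\zeta(2h_e+2h_{e'})$ if they form a bond, $4\zeta(2h_e)\zeta(2h_{e'})$ if both are bridges, and zero otherwise. If instead each has a label of its own, the weight is $4\zeta(2h_e)\zeta(2h_{e'})$ if both are bridges, and zero otherwise. Taking the difference for each pair proves the lemma when the pairs in $S$ are disjoint.

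In general we use induction on $2|S|$ minus the number of links. If $e$ lies in several pairs, replace it by two links $e_1,e_2$ of the same type at points $x_1,x_2$. Distribute its pairs between them, giving at least one to each. In the graphs that now occur, $e_1$ and $e_2$ are not loops. They are not parallel either, since a cycle through $e_1$ must pass through a link paired with it. So they share at most one vertex. By (P1), a pole of order $2h$ in $x_1-x_2$ occurs exactly when they share a bivalent vertex. Its coefficient is $4(-1)^h$ times the required sum for $e$.
\end{proof}

We now separate the two ends of a link. For a symmetric tensor $M=\sum M^{ab}a\otimes b$ we write $M(p,p')=\sum M^{ab}a(p)b(p')$.

\begin{prop}\label{bilocal}
Each theory has positive definite tensors $M$ on $\wh\fs$, $\wh\fc$, $\wh\fz_0$ and their antiholomorphic counterparts, independent of $X$, with the following property. The correlators of any number of the fields $M(p,p')$ agree, whenever all the points lie in one component of $X$.
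\end{prop}
\begin{proof}
By analytic continuation it is enough to take the points in $D$. For $\wh\fz_0$ we use chords.

\smallskip
\emph{Step 1: ladders.} For $K\ge1$ let $\Lambda_K$ be the cubic graph with vertices $v_0$, $v_{K+1}$ and $v_i^\pm$, $1\le i\le K$. It consists of the two paths $v_0v_1^\pm\cdots v_K^\pm v_{K+1}$, the rungs $v_i^+v_i^-$, and the \emph{closing edge} $v_0v_{K+1}$. It is simple and $3$-edge-connected.

Take any number of such ladders, each with its own $K$ and its own type, together with any number of chords. For each half-edge of a ladder take a link, and call the two links coming from one edge \emph{partners}. By lemma \ref{bonds} and inclusion--exclusion, the sum of $I_\Gamma$ agrees when it is taken over the graphs such that
\begin{itemize}
\item[(i)] any two partners form a bond;
\item[(ii)] no other two links of the same ladder form a bond.
\end{itemize}

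Let the points of the three links belonging to a vertex $v$ of a ladder approach a point $x_v$ at rate $\e$. By (i), these links are not bridges and contain no cycle. By (ii), no two of them share a bivalent vertex. So by (P1) and (P2), $I_\Gamma=O(\e^{-2h})$ unless the three links meet in a trivalent vertex of $\Gamma$.

We take the coefficient of $\e^{-3h}$ for each $v$ in turn. Up to a non-zero universal factor, we obtain the sum over those graphs satisfying (i) and (ii) in which every $v$ is realized by such a vertex. This vertex now carries the constant tensor $(a_1\circ a_2,a_3)$, and we call it a \emph{tripod}.

\smallskip
\emph{Step 2: the shape of these graphs.} Let $e,e'$ be partners, and let $\Gamma_1,\Gamma_2$ be the two sides of their bond. We claim that all the tripods of their ladder lie on one side.

If not, then since the ladder has no bridge, it has other partners $f\subset\Gamma_1$ and $f'\subset\Gamma_2$. Every cycle through $f$ passes through $f'$, and hence through $e$ and $e'$. So $f$ is a bridge of $\Gamma_1$ separating the end of $e$ from the end of $e'$. Then $\{e,f\}$ is a bond, contrary to (ii). This proves the claim.

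Call the other side the \emph{pocket} of the pair. Thus $\Gamma$ is obtained from any one of its ladders by inserting a connected pocket into each edge. The pocket in the edge $vw$ contributes a bilinear form with at most a pole of order $2h$ at $x_v=x_w$. We multiply by $(x_v-x_w)^{2h}$ for every edge of every ladder. The result is regular when the points of each ladder are close to each other.

We claim that, on $\wh\fs$ or $\wh\fc$, the form of a pocket then becomes
\begin{equation}\label{pocket}
 \begin{cases}
 (-1)^h(a,b)+O((x_v-x_w)^2)&\text{for a single bivalent vertex,}\\
 O((x_v-x_w)^2)&\text{for any other pocket.}
 \end{cases}
\end{equation}
Only these subspaces matter, since tripods annihilate $\wh\fz$. For $h=2$ the claim is (P1). For $h=1$ there might also be a first order term, linear in $a\circ b\in\wh\fs$. But all cumulants are invariant under the diagonal action of $\fs$, by the residue theorem, and so are the tripods and the contractions. There is no non-zero invariant linear form on $\wh\fs$, so this term vanishes.

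\smallskip
\emph{Step 3: moving the endpoint.} In each ladder place the vertices of index $i$ at $x+\e_1+\dots+\e_i$, and put $y=x+\e_1+\dots+\e_{K+1}$. Apply $\partial_{\e_1}\cdots\partial_{\e_\mu}$ at $\e=0$, where $\mu\le K$. Each $\e_i$ is differentiated at most once. So this kills the error terms in (\ref{pocket}) for all edges other than the closing one, and acts on functions of $y$ as $\partial_y^\mu$.

In the surviving graphs, all pockets except the closing ones are bivalent vertices. We may therefore replace each ladder by a single edge with ends at $x$ and $y$. Up to a universal sign, this edge carries the tensor $\Delta^*H^K\Delta$. Here $\Delta$ is the adjoint of the product, and $H=\sum_aR_a\otimes R_a$. By (i), the new edges are not bridges. Conversely, every connected graph in which they are not bridges occurs, because $\Lambda_K$ is $3$-edge-connected.

The operator $H$ is symmetric. The projection $\Pi$ onto $(\ker H)^\perp$ is therefore a linear combination of powers $H^K$ with $K>\mu$, and one combination serves for both theories. Put $M_0=\Delta^*\Pi\Delta$. Consider the sum of $I_\Gamma$ over the graphs made of chords and of non-bridge edges carrying $M_0$, multiplied by $(y-x)^{2h}$ for each such edge. We have shown that all its Taylor coefficients at $y=x$ agree. So the sum itself agrees.

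The tensor $M_0$ is positive definite, since $H\Delta$ is injective. Indeed, viewed as an endomorphism, $H\Delta b$ is $\pm\sum_aR_aR_bR_a$. On a simple Lie algebra this is $\pm R_b$ times half the adjoint Casimir eigenvalue. On $\fc$ it sends $\omega^C$ to $\pm2\sum_aR_a^2b$, and $\sum_a R_a^2$ is positive definite because $R_{\omega^C}=2$.

\smallskip
\emph{Step 4: bridges.} Take the edges carrying $M_0$ in pairs, with ends $(x,y)$ and $(x',y')$. Extract the coefficient of $(x'-x)^{-h}(y'-y)^{-h}$ for each pair. Only those graphs contribute in which $x,x'$ share a vertex and $y,y'$ share a vertex. In them the two edges are automatically not bridges. By (P1) they merge into one edge carrying the positive definite tensor
$$
 M=\Delta^*(M_0\otimes M_0)\Delta .
$$
We obtain the sum over \emph{all} connected graphs made of such edges and of chords. This is the joint cumulant of the fields $M(x,y)$ on $X$, and cumulants determine correlators.
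\end{proof}

\section{The equality of the partition functions on $\M_g$}\label{final}

On $\wh E$ we have the shift $s:a_j\mapsto a_{j+1}$ and the parity $P:a_j\mapsto(-1)^ja_j$, with $sP=-Ps$. In this section the center means $\fz\oplus\bar\fz$, and the cumulants on a cover are taken at points of one component.

\begin{lm}\label{trace}
Let $a$ be a vector in the center of $\wh E$ that is invariant under the monodromy group of $X$. Then its cumulants with vectors of $\wh E$ vanish, except for those with two entries, which are the same as on the trivial cover.
\end{lm}
\begin{proof}
As a function of the position of $a$, such a cumulant is the trace to $\PP^1$ of a one-form on $X$. It is thus regular at the branch points and at infinity. By (P1) its only possible pole is the double pole in the case of two entries, and a one-form on $\PP^1$ is determined by its poles.
\end{proof}

\begin{prop}\label{k}
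There is an isometric isomorphism of algebras $k:\wh E\to\wh E'$, preserving the types and commuting with $s$, that preserves the cumulants on every admissible $\Z/4$-cover with $Z\ne0$. On the $s^2$-invariant part of the center it satisfies $kP=P'k$.
\end{prop}
\begin{proof}
We apply lemma \ref{inv} to the six spaces of proposition \ref{bilocal}, contracting with the tensors $M$. The forms are the normalized correlators on all these covers, at all tuples of unramified points of one component with distinct images in $\C$. This family is closed under conjugation by (C4), and the two-point functions at nearby points are non-degenerate.

Given finitely many of these forms, translate their branch points and insertion points far away from each other. Consider the admissible cover with all these branch points, with the chosen components joined along one sheet at infinity. By (C2), its normalized correlator tends to the tensor product of the given forms. So all complete contractions agree, by proposition \ref{bilocal}.

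We obtain linear isomorphisms $k$ preserving the correlators. By (P1) and (P2) they preserve $(\ ,\ )$ and $\circ$. On a connected cover, replacing a point $p$ by $sp$ has the same effect as applying $s$ to the vector inserted there. Applying this to a non-degenerate two-point function gives $ks=sk$.

It remains to define $k$ on the $s$-invariant part of the center, which $P$ maps to the part where $s=-1$. There we put $k=P'kP$. By lemma \ref{trace}, the cumulants are still preserved.
\end{proof}

The map $k$ need not send even sheets to even sheets. For example, in a tensor product of two theories one can shift the sheets of one factor only. We will show that this is essentially the only ambiguity. First we check that no current is Gaussian.

\begin{lm}\label{gauss}
Let $0\ne J\in\fz$. There is a genus one double cover of $\PP^1$, with involution $\iota$ and with $Z\ne0$, on which $\kappa(J(p)-J(\iota p),J,J,J)$ is not identically zero.
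\end{lm}
\begin{proof}
By (C2), correlators on a torus are traces over $V$, and integrating $J$ along the sewing cycle inserts $J_{(0)}$ into the trace. Any primitive cycle can serve as the sewing cycle. If $J_{(0)}$ were zero, then $\kappa(J(p),J(p'))$ would be an exact differential in $p$ with a single double pole, which is impossible. So there is a least $\delta=h+\bar h>0$ at which $J_{(0)}\ne0$.

Since $\iota$ reverses the sewing cycle, the fourfold period of the cumulant in question is a non-zero multiple of the fourth cumulant of $J_{(0)}$ with respect to the weights $q^{L_0}\bar q^{\bar L_0}$. For $q\to0^+$ this is asymptotic to $q^\delta$ times the trace of $J_{(0)}^4$ in dimension $\delta$. The trace is positive, since $J_{(0)}$ is skew-symmetric.
\end{proof}

\begin{prop}\label{parity}
On any connected admissible $\Z/4$-cover with $Z\ne0$, the correlators of $\omega_0+\omega_2$ and $\bar\omega_0+\bar\omega_2$ agree.
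\end{prop}
\begin{proof}
Put $\tilde P=k^{-1}P'k$ and $\Sigma=P\tilde P$. Then $\Sigma$ commutes with $s$.

Let $Y$ be a double cover of $\PP^1$ with $Z(Y)\ne0$. Then $Y\sqcup Y$ is an admissible $\Z/4$-cover, and its cumulants vanish unless all the sheets have the same parity. Equivalently, \emph{$P$ can be moved from any entry of a cumulant to any other}. By proposition \ref{k} the same holds for $\tilde P$. So for three or more entries
$$
 \kappa(P\tilde Pa,b,c,\dots)=\kappa(a,Pb,\tilde Pc,\dots)=\kappa(\tilde PPa,b,c,\dots).
$$

We determine $\Sigma$ on three parts of $\wh E$. On the non-central part, $P$ and $\tilde P$ are $\pm1$ on each minimal ideal. Since $\Sigma$ commutes with $s$, it is a sign on each minimal ideal of $E$, the same on all four sheets. On the part of the center where $s^2=1$, we have $\Sigma=1$.

On the part of the center where $s^2=-1$, the range of $[P,\tilde P]$ is annihilated by all cumulants with four entries on all the $Y\sqcup Y$. A vector in this part has the form $(J_0-J_2)+(\tilde J_1-\tilde J_3)$. So lemma \ref{gauss}, applied to each copy of $Y$, gives $[P,\tilde P]=0$. Here, then, $\Sigma$ is an orthogonal involution commuting with $s$ and $P$. These two operators generate all endomorphisms of the two-dimensional sheet factor, so $\Sigma$ comes from an involution of the center of $E$.

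Altogether we have an orthogonal decomposition into ideals $E=E_+\oplus E_-$, with $\Sigma=\pm1$ on $\wh E_\pm$, except that $\Sigma=1$ on the $s^2$-invariant part of the center. As $P$ and $\tilde P$ commute, $\Sigma$ can also be moved between the entries of a cumulant on $Y\sqcup Y$. Using lemma \ref{trace} for the exceptional part, we conclude that all cumulants on $Y$ with entries from both $E_+$ and $E_-$ vanish.

Now $\omega$ is the sum of a vector in the vertex algebra generated by $E_+$ and one in that generated by $E_-$, and likewise $\bar\omega$. So these mixed cumulants still vanish after adding any number of entries $\omega,\bar\omega$. By (C3) and unique continuation, the identity
$$
 Z\,\langle u_+u_-\rangle=\langle u_+\rangle\langle u_-\rangle,
$$
where $u_\pm$ are products of fields from $E_\pm$, holds on every curve of the same genus as $Y$. By lemma \ref{pos}, every genus occurs.

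Let $X$ be a connected cover as in the statement. Define $U$ to be the identity on $\wh E_+$. On $\wh E_-$ let it be $s$, followed by a change of sign of the $s$-invariant central vectors. By the factorization just proved and lemma \ref{trace}, $U$ preserves the cumulants on $X$. From the description of $\Sigma$ we get $U^{-1}PU=P\Sigma=\tilde P$.

Thus $kU^{-1}$ is an isometric isomorphism of algebras that preserves the cumulants on $X$ and maps even sheets to even sheets. The vector $\omega_0+\omega_2$ is the Sugawara vector of the even part of $\wh\fg$ plus twice the unit of the even part of $\wh\fc$. So its correlators agree.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $V$ and $V'$ be theories with the same central charges. Suppose that their partition functions agree on all replica curves (\ref{replica}) for which $n$ is a power of two. Then they agree on $\M_g$ for every $g$, and $V$ is isomorphic to $V'$.
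\end{thm}
\begin{proof}
Let $g\ge1$, and let $X$ be a replica curve with $n=4$ and $r=g+1$. We take the intervals so short that $Z(X)\ne0$. Then $X$ is a double cover of the genus $g$ curve $X/s^2$, branched at $2g+2$ points.

By (C3), insertions of $\omega_0+\omega_2$ and $\bar\omega_0+\bar\omega_2$ compute the derivatives of $Z$ along Schiffer variations of $X/s^2$. The space of double covers of curves of genus $g$ with $2g+2$ branch points is connected. So proposition \ref{parity} and unique continuation give $Z=Z'$ on this whole space.

Let $Y$ be any curve of genus $g$. Consider double covers of $Y$ whose branch points lie in a small disc, and which are trivial outside it. Let the disc shrink, keeping the branch points on a circle. By (C2), in the limit
$$
 Z(Y)^2Z(Y_0)=Z'(Y)^2Z'(Y_0),
$$
where $Y_0$ is as in lemma \ref{pos}, so that $Z(Y_0)=Z'(Y_0)\ne0$. Hence $Z^2=Z'^2$ on $\M_g$, and by analyticity $Z=Z'$ or $Z=-Z'$ identically. Both tend to $1$ at a rational curve with $g$ nodes, so $Z=Z'$.

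The last step is the Friedan--Shenker reconstruction, cf.~\cite{MW}; we give the short argument in our setting. Apply lemma \ref{inv} to the real forms of the $V_{h,\bar h}$ and to all correlators on the sphere, with arbitrary points and coordinates. By (C2), their complete contractions are coefficients in expansions of partition functions, so they agree. We obtain a real graded isometry $V\to V'$ preserving all correlators on the sphere. It intertwines $L_m,\bar L_m$ for $m\ge0$ by (C1), and for $m<0$ by taking adjoints. Every curve can be sewn from spheres, so it preserves all correlators.
\end{proof}

\begin{rem}
The second R\'enyi entropies alone do not suffice. By Poor's theorem \cite{Po}, they coincide for the chiral theories $V_1,V_2$ of the lattices $E_8\oplus E_8$ and $D_{16}^+$, which have different current algebras. We do not know whether a fixed finite set of indices $n$ suffices for all theories.
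\end{rem}

\begin{rem}
If $\bar c=0$, then $Z$ is holomorphic by (C3). It is then enough to assume equality for real endpoints, that is, for intervals at equal time. In general this is not enough. By (C4) the ratio $Z_{V_1}/Z_{V_2}$ is real on real curves, so the non-isomorphic mirror theories $V_1\otimes\bar V_2$ and $V_2\otimes\bar V_1$ have the same equal-time entropies.
\end{rem}

\end{document}
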